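\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{\textbf{Question}}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
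\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Generically stable groups in valued fields as quotients of smooth group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed valued field of residue characteristic $0$. We show that the connected generically stable groups interpretable in $K$ are exactly the definable quotients of the groups $\cG(\cO)$, where $\cG$ is a smooth group scheme with connected fibers over the valuation ring. In any given family of groups, this remains true in large residue characteristic. In every characteristic, a connected generically stable definable subgroup of an algebraic group is itself of the form $\cG(\cO)$.

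The proof of the first result rests on a Lie theory for groups in the imaginary sorts, obtained by letting contractive derivations act on imaginaries.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be an algebraically closed non-trivially valued field with valuation ring $\cO_K$. A smooth group scheme $\cG$ over $\cO_K$ with connected fibers gives a definable group $\cG(\cO)$. This group carries a translation invariant generically stable type, the type of a point whose reduction is generic in the special fiber. Groups carrying such a type are called \emph{connected generically stable}, or connected stably dominated. The class is closed under definable quotients, so it also contains groups like $\mathrm{SL}_n(\cO/t\cO)$, which exist only in the imaginary sorts.

In a pure algebraically closed field every interpretable group is algebraic, by the theorem of Weil, van den Dries and Hrushovski. The search for a valued counterpart was begun by Hrushovski and Rideau-Kikuchi \cite{HR}, who identified generically stable groups as the basic objects. They described the generically stable subgroups of \emph{affine} algebraic groups by group schemes over $\cO$. For an arbitrary connected generically stable group they found a homomorphism to an algebraic group with boundedly imaginary kernel. This kernel may be the whole group, as it is for $\mathrm{SL}_n(\cO/t\cO)$. They asked whether interpretable groups can be built by finitely many extensions from subquotients of algebraic groups \cite[Problem 1.10]{HR}; by a subquotient we understand a definable quotient of a definable subgroup.

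Halevi \cite{Ha2} treated generically stable subgroups of non-affine algebraic groups by means of birational group laws. His construction needs a finite generation hypothesis, which he established in the setting of elliptic curves and left open in general. Hils, Hrushovski and Simon \cite{HHS} studied the topology of such subgroups. Kaib and Werner \cite{KW} recently constructed semi-abelian models, and N\'eron models locally of finite type, for semi-abelian varieties over $K$. For imaginary groups in residue characteristic $0$, Halevi, Hasson and Peterzil obtained local structure theorems and a description of the definably semisimple groups \cite{HHP1,HHP2}; see also \cite{GHM}.

Our main theorem describes all connected generically stable groups in residue characteristic $0$.

\begin{theorem*}[Theorem \ref{T:main}]
Assume that $K$ has residue characteristic $0$. For a group $H$ interpretable in $K$ the following are equivalent:
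\begin{enumerate}
\item $H$ is connected and generically stable.
\item There are a smooth separated group scheme $\cG$ of finite type over $\cO_K$ with connected fibers and a $K$-definable surjective homomorphism $\cG(\cO)\to H$.
\end{enumerate}
\end{theorem*}

Thus for these groups the problem of Hrushovski and Rideau-Kikuchi has a positive answer, and no extensions are needed. The theorem applies, for instance, to the points of an abelian scheme over $\cO_K/t\cO_K$, even when that scheme does not lift to $\cO_K$. For a fixed family of groups it also holds in mixed and positive characteristic, once the residue characteristic is large (Corollary \ref{C:large}). We do not settle the case of small residue characteristic, nor that of groups which are not generically stable.

Along the way we show that Halevi's hypothesis holds for every definable group to which it is relevant. Here the characteristic is arbitrary.

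\begin{theorem*}[Theorem \ref{T:subgroups}]
Let $H$ be a Zariski dense connected generically stable $K$-definable subgroup of an algebraic group $\bG$ over $K$. Then $H=\cG(\cO)$ for a smooth separated group scheme $\cG$ of finite type over $\cO_K$ with connected fibers and generic fiber $\bG$.
\end{theorem*}

The main difficulty in the first theorem is that an imaginary group comes with no ambient algebraic group. What it does have is a logarithmic derivative.

\begin{proposition*}[Proposition \ref{P:Lie}]
In residue characteristic $0$, a connected generically stable interpretable group $H$ acts definably on a finitely generated $\cO$-module $\fh$, with kernel the center of $H$. Each contractive derivation $D$ over the base gives a crossed homomorphism $\omega_D:H\to\fh$, which vanishes exactly at the elements killed by $D$.
\end{proposition*}

The action on $\fh$ lets us cover $H/Z(H)$ by a linear group. A vanishing result in de Rham cohomology then lets us correct $\omega_D$ to a homomorphism, after enlarging the linear group. Finally we integrate this homomorphism along curves, using generalized Jacobians. The last two steps are modeled, respectively, on the integration of central extensions of Lie algebras (see \cite{Ne}) and on the Rosenlicht--Serre theory of maps from curves to commutative groups \cite{Se}.

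\section{Preliminaries and notation}

\subsection*{Valued fields}
We work in a large saturated model $\KK$ of ACVF, with valuation ring $\cO$, maximal ideal $\m$, residue field $\bk$ and value group $\Gamma$. A \emph{model} is a small algebraically closed non-trivially valued subfield; it is an elementary substructure. From now on ``definable'' includes imaginaries. We write $X(A)=X\cap\dcl(A)$.

By \cite{HHM1}, imaginaries are eliminated after adding the sorts $\GL_n(\KK)/U$. Here $U$ is either $\GL_n(\cO)$ or its subgroup of matrices whose first column is congruent to the first basis vector $e_1$ modulo $\m$. Every finite tuple is definable over a model of finite transcendence degree over the prime field. Such a model has \emph{finite rank}: its valuation ring has finitely many prime ideals.

We use the following standard facts, see \cite{HHM2,Si}. Morley sequences of generically stable types are totally indiscernible. A generically stable $B$-invariant type is the only $B$-invariant extension of its restriction to $B$. Let $p$ be generically stable over a model $M$ and $a\models p|M$. We say that $a$ is \emph{independent from $b$} over $M$ if $a\models p|Mb$. By stable domination, this holds if and only if $\bk(Ma)$ and $\bk(Mb)$ are algebraically independent over $\bk_M$.

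\begin{definition}
A \emph{Gauss tuple} over a model $M$ is a finite tuple $u$ from $\cO$ whose residues are algebraically independent over $\bk_M$. The model $L=M(u)^{alg}$ is then a \emph{Gauss extension} of $M$. A finite tuple $a$ is \emph{Gaussian} over $M$ if $a\in\dcl(L)$ for some such $L$. In that case $\tp(a/M)$ extends to a unique global type generically stable over $M$, which we also call Gaussian.
\end{definition}

On a variety, these are the strongly stably dominated types of \cite[Proposition 8.1.2]{HL}. Gaussian types are closed under tensor products and definable images.

\begin{remark}\label{R:Gauss}
Let $L$ be a Gauss extension of $M$, so that $\Gamma_L=\Gamma_M$.
\begin{enumerate}
\item If $M\subseteq M'\subseteq L$ is a model, then $M'/M$ and $L/M'$ are Gauss extensions, by Abhyankar's inequality.
\item Suppose the residue characteristic is $0$, and let $M\subseteq F\subseteq L$ be a field with $F^{alg}=L$. By Ostrowski's lemma, $\cO_L$ is the strict henselization of $\cO_F$.
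\item Let $a$ be Gaussian over $M$ and independent from $b$. Then there are a model $M'\supseteq M$ with $b\in\dcl(M')$ and a Gauss tuple $u$ over $M'$ with $a\in\dcl(M(u)^{alg})$. Indeed, this can be arranged for some conjugate $a'$ of $a$ over $M$, and $a'$ is then conjugate to $a$ over $Mb$.
\end{enumerate}
\end{remark}

\subsection*{Generically stable groups}
All type-definable groups are subgroups of definable ones. Such a group $H$ is connected generically stable if it carries a generically stable type $p$ invariant under left translations. The type $p$, the \emph{generic type}, is then unique. It is invariant under right translations and inversion, and is definable over any model $M$ over which $H$ is. Realizations of $p|A$ are called \emph{generic over $A$}. Every element of $H$ is a product of two generics over $M$. For generically stable types $q,r$ on a group, $qr$ is the image of $q\otimes r$ under multiplication.

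\begin{fact}[{\cite[Proposition 4.6, Lemma 4.9]{HR}, \cite[Proposition 2.9]{HHS}}]\label{F:residue}
Let $H$ be a connected generically stable group, type-definable over a model $M$. There is a directed inverse system of relatively $M$-definable surjective homomorphisms $\rho_i:H\to \overline H_i(\bk)$, with $\overline H_i$ a connected algebraic group over $\bk_M$, such that:
\begin{enumerate}
\item if $a$ is generic over $M$, then $\bk(Ma)$ and $(\rho_i(a))_i$ are interdefinable over $M$;
\item if every $\rho_i(a)$ is generic over $\bk_M$, then $a$ is generic over $M$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:curves}
Let $H$ be a connected generically stable $M$-definable group. There are a Gauss tuple $(u_1,\dots,u_l)$ over $M$ and elements $h_j\in H(M(u_j)^{alg})$ such that $h_1\cdots h_l$ is generic over $M$. In particular, the generic type of $H$ is Gaussian.
\end{lemma}
\begin{proof}
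A generic of $H$ is definable over finitely many field elements, so the dimensions of the $\overline H_i$ are bounded. Choose $\rho:H\to\overline H(\bk)$ among the $\rho_i$ with $\dim \overline H$ maximal. The transition maps above it have finite kernels, so $a$ is generic whenever $\rho(a)$ is.

Choose irreducible curves $C_1,\dots,C_l\subseteq\overline H$ over $\bk_M$ through the identity, with $\dim(C_1\cdots C_l)$ maximal. The closure of this product is stable under multiplication by any further such curve, so it is $\overline H$. Let $u$ be a Gauss tuple of length $l$. The residue field of $M(u_j)^{alg}$ contains a generic point of $C_j$. As $M(u_j)^{alg}$ is a model, this point has a preimage $h_j\in H(M(u_j)^{alg})$.
\end{proof}

\subsection*{Algebraic geometry}
For brevity, a \emph{connected smooth group scheme} is a smooth separated group scheme of finite type with geometrically connected fibers. If $M$ is a model, all residue fields of $\Spec\cO_M$ are algebraically closed.

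\begin{fact}\label{F:content}
Let $B$ be a smooth $\cO_M$-algebra with integral fibers. Every non-zero $f\in B\otimes M$ is of the form $cf_0$, with $c\in M^\times$ and $f_0\in B\setminus\m_MB$. If $a$ is an $\cO$-point of $\Spec B$ whose reduction is generic over $\bk_M$, then $\val(f(a))=\val(c)$ and $\cO_{M(a)}=B_{\m_MB}$.
\end{fact}
\begin{proof}
By \cite[Proposition I.3.3.1]{RG}, $B$ is a projective $\cO_M$-module, hence a free one. Take for $c$ a coordinate of $f$ of least valuation. Then $f_0(a)$ is a unit, and the rest follows.
\end{proof}

For a Zariski dense generically stable type $p$ on an affine variety $V$, both over a model $K$, let $K[V]^p$ be the ring of regular functions having non-negative valuation at $p$.

\begin{fact}[{\cite[Section 2.1, Proposition 3.3, Lemma 3.18, Proposition 4.7]{Ha2}, \cite{Ha1}}]\label{F:Halevi}\leavevmode
\begin{enumerate}
\item The formation of $K[V]^p$ commutes with extension of the model and with products of pairs $(V,p)$. The fibers of $\Spec K[V]^p$ over $\cO_K$ are geometrically integral.
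\item If $\cG$ is a connected smooth group scheme over $\cO_K$, then $\cG(\cO)$ is connected generically stable.
\item Let $H$ be a Zariski dense connected generically stable type-definable subgroup of an algebraic group $\bG$, both over $K$, with generic type $p$. Suppose that $K[V]^p$ is a finitely generated $\cO_K$-algebra for some non-empty affine open $V\subseteq\bG$. Then $H=\cG(\cO)$ for a connected smooth group scheme $\cG$ with generic fiber $\bG$. After shrinking $V$, $\Spec K[V]^p$ is an open subscheme of $\cG$.
\end{enumerate}
\end{fact}

\begin{fact}[{Rosenlicht, \cite[Chapter V, no.\ 10]{Se}}]\label{F:Jacobian}
Given finitely many rational $1$-forms on a curve $C$ over an algebraically closed field, there are a commutative algebraic group $J$ (a generalized Jacobian) and a rational map $C\dashrightarrow J$ such that each of the forms is the pullback of an invariant form on $J$.
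\end{fact}

\section{Subgroups of algebraic groups}
In this section $K$ is a model of arbitrary characteristic. The first half of the next proof is the inertial generation argument of Knaf and Kuhlmann \cite{KK}.

\begin{lemma}\label{L:finite type}
Let $p$ be a Zariski dense Gaussian type on a variety $X$, both over $K$. Then $K[V]^p$ is a smooth $\cO_K$-algebra for some non-empty affine open $V\subseteq X$.
\end{lemma}
\begin{proof}
A realization $a$ of $p|K$ is algebraic over $K_0(u)$, for a Gauss tuple $u$ over $K$ and a model $K_0\subseteq K$ of finite rank over which $X$ is defined. By Fact \ref{F:Halevi}(1) we may thus assume that $K$ has finite rank.

Let $F=K(a)$. By Remark \ref{R:Gauss}(1), $\bk_F/\bk_K$ has the same transcendence degree as $F/K$, and so it is finitely generated. Choose $u$ anew, as a lift to $F$ of a separating transcendence basis. The field $K(u)$ is defectless by the generalized stability theorem \cite[Theorem 1.1]{Ku}. Since $\Gamma_F=\Gamma_K$ and the residue extension is separable, $F$ lies in the strict henselization of $K(u)$. So $\cO_F$ is a localization of an \'etale algebra over $\cO_{K(u)}=\cO_K[u]_{\m_K[u]}$. Hence $\cO_F=B_\fq$ for a smooth $\cO_K$-algebra $B\subseteq F$ and a prime $\fq$.

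The ring $B_\fq$ has exactly one prime above each prime of $\cO_K$. Thus in each fiber of $\Spec B$ exactly one generic point is contained in $\fq$, and in the special fiber it is $\fq$ itself. There are finitely many fibers, so finitely many other generic points of fibers. Invert an element which lies in all of those and not in $\fq$. Now the fibers are integral, and $a$ reduces to the generic point of the special one.

Choose $0\neq f\in B\otimes K$ such that $V=\Spec(B\otimes K)_f$ is an open subvariety of $X$. By Fact \ref{F:content} we may take $f\in B\setminus\fq$. The same fact, applied to $B_f$, gives $K[V]^p=B_f$.
\end{proof}

\begin{theorem}\label{T:subgroups}
Let $H$ be a Zariski dense connected generically stable type-definable subgroup of an algebraic group $\bG$, both over $K$, with generic type $p$. The following are equivalent:
\begin{enumerate}
\item $H$ is definable.
\item $p$ is Gaussian.
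\item $K[V]^p$ is finitely generated over $\cO_K$ for some non-empty affine open $V\subseteq \bG$.
\item $H=\cG(\cO)$ for a connected smooth group scheme $\cG$ over $\cO_K$ with generic fiber $\bG$.
\end{enumerate}
If these hold and $\bG$ is affine, one can take $\cG=\Spec K[\bG]^p$.
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are Lemma \ref{L:curves}, Lemma \ref{L:finite type} and Fact \ref{F:Halevi}(3). The implication $(4)\Rightarrow(1)$ holds because $\cG$ is of finite type.

Let $\bG$ be affine, $R=K[\bG]^p$, and let $\cG$ and $V$ be as in Fact \ref{F:Halevi}(3). Choose a non-zero $f\in K[\bG]$ vanishing outside $V$, scaled to have valuation $0$ at $p$. Then $R_f=(K[V]^p)_f$, so $\cU=\Spec R_f$ is open in $\cG$. By Fact \ref{F:content} and Hensel's lemma, $\cU(\cO_K)$ is Zariski dense in each fiber. Hence the translates of $\cU$ by $H(K)$ cover $\cG$.

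Since $R$ is invariant under $H(K)$, these translates are principal open subschemes of $\Spec R$. As $\cG$ is separated, it is therefore an open subscheme of $\Spec R$. By Fact \ref{F:Halevi}(1), $\Spec R$ is a group scheme with geometrically integral fibers. Such a fiber has no proper open subgroup, so $\cG=\Spec R$.
\end{proof}

\begin{remark}
In particular, the equivalent conditions of \cite[Theorem 4.8]{Ha2} hold for every abelian variety which is a generically stable group. This answers the first part of \cite[Question 4.9]{Ha2}.
\end{remark}

\section{Derivations}
From here until Corollary \ref{C:large} the residue characteristic is $0$. Let $M$ be a model. Genericity, independence and Gaussian tuples are taken over $M$ unless another base is named.

\subsection{Differentiating imaginaries}
A derivation $D$ is \emph{contractive} if $\val(Dx)\geq\val(x)$ for all $x$. Valued fields with one such derivation are studied in \cite{Sc,Ri}; we use all of them at once. Let $\cD(M)$ be the $\cO$-module of contractive derivations of $\KK$ vanishing on $M$. The group $\Aut(\KK/M)$ acts on it by conjugation.

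\begin{lemma}\label{L:partials}
If $u$ is a Gauss tuple over $M$, there are $\partial_i\in\cD(M)$ with $\partial_iu_j=\delta_{ij}$.
\end{lemma}
\begin{proof}
The derivation $\partial/\partial u_i$ is contractive on $M[u]$, hence on $M(u)$. Its extension to $L=M(u)^{alg}$ preserves $\cO_L$, which is ind-\'etale over $\cO_{M(u)}$ by Remark \ref{R:Gauss}(2). Since $L^\times=M^\times\cO_L^\times$, it is contractive on $L$. As $L\prec\KK$ and saturated models are resplendent, it extends to a contractive derivation of $\KK$.
\end{proof}

Note that the $\partial_i$ preserve $L$, and that any $D\in\cD(M)$ agrees on $L$ with $\sum_i(Du_i)\partial_i$.

Consider a sort $\GL_n(\KK)/U$. Let $\fu=\Mat_n(\cO)$ if $U=\GL_n(\cO)$, and $\fu=\{X\in\Mat_n(\cO):Xe_1\equiv 0 \bmod \m\}$ otherwise. For $a=gU$ and $D\in \cD(M)$, put
\[T_a=\Mat_n(\KK)/g\fu g^{-1},\qquad Da=(Dg)g^{-1}+g\fu g^{-1}\in T_a.\]
This does not depend on $g$, because $U$ normalizes $\fu$ and $(Dy)y^{-1}\in\fu$ for $y\in U$. For $a\in\KK$ put $T_a=\KK$, and extend both definitions to finite tuples coordinatewise. The modules $T_a$ are uniformly definable, and $Da$ is $\cO$-linear in $D$.

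We say that $D$ \emph{kills} $a$ if $Da=0$. For $a\in\bk^\times\subseteq\KK^\times/(1+\m)$, this means that the derivation induced on $\bk$ vanishes at $a$.

\begin{proposition}\label{P:acl}
If $D\in\cD(M)$ kills $a$, and $b\in\acl(Ma)$, then $D$ kills $b$.
\end{proposition}
\begin{proof}
Let $L\supseteq M$ be a model containing representatives of $a$ and $b$. Changing $D$ by an element of $\cD(L)$ affects neither $Da$ nor $Db$. We use such changes to give $a$ constant representatives.

Let $gU$ be a coordinate of $a$, with $g\in\GL_n(L)$. Then $X=g^{-1}Dg\in\fu$. If $U=\GL_n(\cO)$, put $t=1$. Otherwise choose $0\neq t\in\m$ with $Xe_1\in t\cO^n$, and enlarge $L$ to contain $t$. Let $\tau=\mathrm{diag}(t,1,\dots,1)$, let $z\in\Mat_n(\cO)$ be a Gauss tuple over $L$, and put $y=1+z\tau\in U$. The equation $Dy=-Xy$ is equivalent to
\[Dz=-X\tau^{-1}-Xz-z(D\tau)\tau^{-1}.\]
The right side has entries in $\cO$ and depends only on $z$ and the restriction of $D$ to $L$. By Lemma \ref{L:partials}, we can make the equation hold by adding an element of $\cD(L)$ to $D$. Then $D(gy)=0$. Enlarge $L$ to contain $y$, and go on to the next coordinate.

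At the end $a\in\dcl(C)$, where $C$ is the field of constants of $D$. This field is algebraically closed and contains $M$, so it is an elementary substructure. Hence $b$ has representatives in $C$, and $Db=0$.
\end{proof}

\begin{lemma}\label{L:independence}
Let $a$ be Gaussian and let $b$ be a finite tuple. Then $a$ is independent from $b$ if and only if every $D\in\cD(M)$ is a sum $D'+D''$ in $\cD(M)$ with $D'b=0$ and $D''a=0$.

In particular, a Gaussian tuple killed by all of $\cD(M)$ lies in $\dcl(M)$.
\end{lemma}
\begin{proof}
If $a$ is independent from $b$, take $M'$ and $u$ as in Remark \ref{R:Gauss}(3), and put $D'=\sum_i(Du_i)\partial_i$ with $\partial_i\in\cD(M')$.

Conversely, lift a transcendence basis $\bar u$ of $\bk(Ma)$ over $\bk_M$ to a Gauss tuple $u$, and write $\partial_i=D_i'+D_i''$ as in the hypothesis. By Proposition \ref{P:acl}, the derivation induced by $D'_i$ on $\bk$ vanishes on $\bk(Mb)$ and sends $\bar u_j$ to $\delta_{ij}$. In characteristic $0$ this makes $\bar u$ algebraically independent over $\bk(Mb)$, as required. For the last assertion take $b=a$.
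\end{proof}

\subsection{Logarithmic derivatives}

\begin{definition}
A \emph{logarithmic derivative} on an $M$-definable group $G$ consists of an $M$-definable $\cO$-module $\fg$, an $M$-definable linear action $\Ad$ of $G$ on $\fg$, and maps $\omega_D:G\to\fg$ for $D\in\cD(M)$, such that
\begin{enumerate}
\item[(a)] $(D,g)\mapsto\omega_D(g)$ is $\cO$-linear in $D$ and $\Aut(\KK/M)$-equivariant;
\item[(b)] $\omega_D(gh)=\omega_D(g)+\Ad(g)\omega_D(h)$;
\item[(c)] $\omega_D(g)=0$ if and only if $D$ kills $g$.
\end{enumerate}
It is \emph{bounded} if $\fg=\fg_0\oplus\KK^d$ over $M$, where $\fg_0$ is finitely generated and $G$-stable, and $G$ acts trivially on $\KK^d$.
\end{definition}

By (b),
\begin{equation}\label{eq:quotient}
\omega_D(g^{-1}h)=\Ad(g)^{-1}\big(\omega_D(h)-\omega_D(g)\big).
\end{equation}
An algebraic group over $M$ has Kolchin's logarithmic derivative: $\omega_D(g)$ is the right translate of the tangent vector $Dg$ to the identity. It is bounded if the group is commutative. If $\cG$ is a connected smooth group scheme over $\cO_M$, it restricts to a bounded logarithmic derivative on $\cG(\cO)$ with values in $\Lie(\cG)\otimes\cO$, because $D\cO\subseteq\cO$. A finite product of groups with bounded logarithmic derivatives has one as well.

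\begin{proposition}\label{P:Lie}
A connected generically stable $M$-definable group $H$ has a logarithmic derivative with values in a finitely generated module $\fh$. The kernel of $\Ad$ is the center $Z$ of $H$, and $\omega_D(z)$ is fixed by $\Ad(H)$ for all $z\in Z$.
\end{proposition}
\begin{proof}
We use Proposition \ref{P:acl} and Lemma \ref{L:independence} throughout. Generics of $H$ are Gaussian by Lemma \ref{L:curves}.

\emph{The module.} For generic $a$ let $T(a)=\{Da:D\in\cD(M)\}\subseteq T_a$. If $a\in\dcl(M(u)^{alg})$ with $u$ a Gauss tuple, this module is generated by the $\partial_ia$. If $a,b$ are independent generics, each of them is independent from $a^{-1}b$. So
\[\{(Da,Db):D\text{ kills }a^{-1}b\}\]
is the graph of an isomorphism $\tau_{a,b}:T(a)\to T(b)$. Finitely generated submodules of definable modules are definable. By invariance, $T(a)$ is $Ma$-definable and $\tau_{a,b}$ is $Mab$-definable. If $a,b,c$ are independent generics, then $a$ is independent from $(a^{-1}b,a^{-1}c)$. Derivations killing this pair show that $\tau_{b,c}\tau_{a,b}=\tau_{a,c}$.

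For $\xi\in T(a)$, let $\iota_a(\xi)$ be the germ of $c\mapsto\tau_{a,c}(\xi)$ at the generic type. The map $\iota_a$ is definable and injective, and $\iota_b\tau_{a,b}=\iota_a$. Any two generics are independent from some third one. Hence the image $\fh$ of $\iota_a$, with the transported module structure, does not depend on $a$, and is $M$-definable. Put $\nu_D(a)=\iota_a(Da)$. For independent generics $a,b$ we have
\begin{equation}\label{eq:transport}
D(a^{-1}b)=0\ \Longrightarrow\ \nu_D(a)=\nu_D(b).
\end{equation}

\emph{The action.} Let $g\in H$ and let $a$ be generic over $Mg$. Then $\{(\nu_D(a),\nu_D(ga)):Dg=0\}$ is the graph of an automorphism $\Ad(g)$ of $\fh$. If $b$ is generic over $Mga$, every element of $\fh$ is $\nu_D(a)$ for some $D$ killing $g$ and $a^{-1}b=(ga)^{-1}gb$. So $\Ad(g)$ does not depend on $a$, by \eqref{eq:transport}. Derivations killing both $g$ and $h$ show that $\Ad(gh)=\Ad(g)\Ad(h)$.

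The group $\Aut(\fh)$ is definable, as $\fh$ is finitely generated. By equivariance, $\Ad$ agrees on generics with an $M$-definable function $F$. Since $\Ad(g)=F(ga)F(a)^{-1}$ and the generic type is definable, $\Ad$ is definable.

\emph{The maps $\omega_D$.} For $a$ generic over $Mg$, put
\[\omega_D(g)=\nu_D(ga)-\Ad(g)\nu_D(a).\]
Let $b$ be generic over $Mga$. If $D$ kills $g$, the expressions for $a$ and for $b$ both vanish. If $D$ kills $(a,b)$, they agree by \eqref{eq:transport}. Every $D$ is a sum of derivations of these two kinds, so $\omega_D(g)$ is well defined.

Property (a) is clear, and (b) follows by taking $a$ generic over $Mgh$. One direction of (c) was just noted. For the other, suppose $\omega_D(g)=0$. Without changing $Dg$ or $\omega_D(g)$, we may assume $Da=0$. Then $D(ga)=0$, so $Dg=0$. The same normalization and \eqref{eq:transport} show that $\omega_D(g)=\nu_D(g)$ for generic $g$.

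\emph{The center.} For $z\in Z$ and $x\in H$, (b) gives
\[\omega_D(z)+\Ad(z)\omega_D(x)=\omega_D(x)+\Ad(x)\omega_D(z).\]
Taking $x$ generic over $Mz$ and $Dz=0$ gives $\Ad(z)=1$. The identity then says that $\omega_D(z)$ is always fixed by $\Ad(H)$.

Conversely, let $\Ad(z)=1$. Take a model $M'\supseteq M$ with $z\in H(M')$, and $x$ generic over $M'$. For $D\in\cD(M')$ we have $\omega_D(zxz^{-1})=\omega_D(x)$, so $D$ kills $c=x^{-1}zxz^{-1}$ by \eqref{eq:quotient}. Hence $c\in H(M')$, and $zxz^{-1}=xc$ for every $x$ generic over $M'$. Applying this to independent generics $x,y$ and to $xy$ gives $xcyc=xyc$, so $c=1$. Thus $z$ commutes with these generics, and so with all of $H$.
\end{proof}

\subsection{Generating subgroups}
The next proposition is a form of Zilber's indecomposability theorem. For commutative groups, compare \cite[Lemma 5.1]{HR}.

\begin{lemma}\label{L:span}
Let $Y$ be an $M$-definable $\cO$-module isomorphic to a subquotient of $\KK^n$. Let $q$ be generically stable over $M$, and let $(Y_a)_{a\models q|M}$ be an $\Aut(\KK/M)$-equivariant family of finitely generated submodules of $Y$. Then $\sum_aY_a=Y_{a_1}+\dots+Y_{a_n}$ whenever $(a_1,\dots,a_n)\models q^{\otimes n}|M$.
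\end{lemma}
\begin{proof}
Finitely generated submodules of $Y$ are generated by $n$ elements. By Nakayama's lemma, among any $n+1$ of them one is contained in the sum of the others. Along a Morley sequence of length $n+1$ this holds for each $Y_{a_i}$, by total indiscernibility. Given $a$, take $(b_1,\dots,b_n)\models q^{\otimes n}|Maa_1\dots a_n$. Then $Y_a\subseteq\sum_i Y_{b_i}\subseteq\sum_i Y_{a_i}$.
\end{proof}

\begin{proposition}\label{P:generation}
Let $G$ be an $M$-definable group with a bounded logarithmic derivative, and let $r$ be a Gaussian type on $G$ over $M$. For some $l\geq1$, $(rr^{-1})^{2l}$ is the generic type of a connected generically stable subgroup $S\leq G$, type-definable over $M$.
\end{proposition}

We write $S=\langle r\rangle$. Its generic type is Gaussian, and it is contained in every subgroup containing the realizations of $r|M$. If an $M$-definable homomorphism sends $r$ to the generic type of a connected generically stable group $H$, then it does the same to the generic type of $S$, and so maps $S$ onto $H$.

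\begin{proof}
Put $q=rr^{-1}$, so that $q^{-1}=q$. For Gaussian $x\in G$, the module $V(x)=\{\omega_D(x):D\in\cD(M)\}$ is finitely generated. For independent Gaussian $x,y$, Lemma \ref{L:independence} gives
\begin{equation}\label{eq:V}
V(xy)=V(x)+\Ad(x)V(y).
\end{equation}

Let $\Lambda\subseteq\End(\fg_0)\times\cO$ be the $\cO$-algebra generated by the $\Ad(a)$ for $a\models q|M$. By Lemma \ref{L:span} it is a finitely generated algebra. It is even a finite module. Indeed, lift the generators to matrices with entries in a noetherian subring of $\cO$; the algebra they generate over that subring is a finite module. So $W=\Lambda\cdot\sum_{a\models q|M}V(a)$ is finitely generated, again by Lemma \ref{L:span}. Each $\Ad(a)$ acts invertibly on $W$, and $V(x)\subseteq W$ whenever $x$ realizes a power of $q$.

Let $\overline V(x)$ be the image of $V(x)$ in $W/\m W$. By \eqref{eq:V}, its dimension for $x\models q^l|M$ is non-decreasing in $l$. Fix $l$ for which this dimension is maximal, and put $s=q^l$. For independent $x,y\models s|M$, maximality gives $\overline V(x)=\Ad(x)\overline V(y)$. One $x$ serves for any two given $y$, so $\overline V=\overline V(y)$ is the same for all $y\models s|M$.

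If $a\models q|M$ is independent from $y$, then $ay$ realizes $qs=sq$. So $\overline V(ay)$ contains $\overline V$, and equals it by maximality. By \eqref{eq:V}, $\overline V(a)+\Ad(a)\overline V=\overline V$. It follows that $\overline V=W/\m W$. By Nakayama's lemma, $V(y)=W$ for all $y\models s|M$.

Consequently, for independent $x,y\models s|M$, the map $D\mapsto(\omega_D(x),\omega_D(xy))$ has image $W\times W$. By Lemma \ref{L:independence}, $xy$ is independent from $x$. So the generically stable types $xs$ and $s^2$ agree over $Mx$, and are therefore equal. As this holds for every $x\models s|M$, the type $s^{-1}s=s^2$ concentrates on the left stabilizer $S$ of $s$. It is invariant under $S$, so it is the generic type of $S$.
\end{proof}

\section{Getting a cover}
Let $H$ be a connected generically stable definable group, and fix a model $M$ of finite rank over which it is defined. Let $\fh$, $\Ad$, $\omega_D$ and $Z$ be as in Proposition \ref{P:Lie}.

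A finitely generated module over a maximal valuation ring is a direct sum of cyclic modules \cite{Ka}. Applying this in a maximally complete extension of $M$ and using model completeness, we may identify, over $M$,
\[\fh=\cO^n/Q,\qquad Q=I_1\oplus\dots\oplus I_n.\]
Each $I_j$ is a proper $M$-definable ideal, so it is $t\cO$ or $t\m$ for some $t\in\cO_M$, possibly $0$. We view $\fh$ inside the divisible module $N=\KK^n/Q$. Contractive derivations preserve $Q$, and so act on $N$ coordinatewise.

\subsection{Differential forms}
For an $\cO_M$-algebra $B$, put $\Omega^\bullet(B,N)=\Omega^\bullet_{B/\cO_M}\otimes_{\cO_M}N(M)$. We use the same notation for $\Spec B$.

Let $L=M(u)^{alg}$ be a Gauss extension. By Remark \ref{R:Gauss}(2), $\Omega^1_{\cO_L/\cO_M}$ is free on the $du_i$. Since $\Gamma_L=\Gamma_M$, we have $\cO_L\otimes N(M)=N(L)$. So a form in $\Omega^i(\cO_L,N)$ is determined by its values in $N$ on $i$-tuples from $\cD(M)$. If $h\in H(L)$, then $\omega_{\partial_i}(h)\in N(L)$ by equivariance. Hence $\omega(h)=\sum_i\omega_{\partial_i}(h)\,du_i$ is a form whose value on any $D$ is $\omega_D(h)$. It is compatible with enlarging $L$.

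Let $\cG$ be an affine connected smooth group scheme over $\cO_M$. We write $\psi(g)$ for the pullback of a form $\psi$ along a point $g$. Let $g\in\cG(\cO)$ have generic reduction, and let $L=M(g)^{alg}$. By Fact \ref{F:content} and Remark \ref{R:Gauss}(2), a basis of invariant $1$-forms on $\cG$ pulls back to a basis of $\Omega^1_{\cO_L/\cO_M}$, and $\Omega^i(\cG,N)\to\Omega^i(\cO_L,N)$ is injective. So identities between forms on $\cG$, or on its powers, can be checked at a generic point.

Let $\delta=\mu^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*$, where $\mu:\cG^2\to\cG$ is the multiplication. A form on $\cG^2$ is \emph{normalized} if its pullbacks to $\cG\times1$ and $1\times\cG$ vanish.

\begin{lemma}\label{L:deRham}
Let $\cG$ be an affine connected smooth group scheme over $\cO_M$.
\begin{enumerate}
\item If $F\in\Omega^0(\cG,N)$, $dF=0$ and $F(1)=0$, then $F=0$.
\item Let $\beta\in\Omega^1(\cG^2,N)$ be normalized, with $d\beta=\delta c$ for a closed form $c\in\Omega^2(\cG,N)$. Then $\beta=\delta\alpha+df$ for some $\alpha\in\Omega^1(\cG,N)$ and some normalized $f\in\Omega^0(\cG^2,N)$.
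\end{enumerate}
\end{lemma}
\begin{proof}
Let $A^\bullet$ be the kernel of pullback along the unit section in the de Rham complex of $\cG$. The normalized forms make up $A^\bullet\otimes A^\bullet$, and $\delta$ maps $A^\bullet$ into it. Put
\[C^i=A^i\oplus(A^\bullet\otimes A^\bullet)^{i-1},\qquad d(c,\beta)=(dc,\delta c-d\beta).\]
Both $A^\bullet$ and $C^\bullet$ are complexes of flat modules whose formation commutes with base change. Call an $\cO_M$-module $Y$ \emph{good} if $H^0(A^\bullet\otimes Y)=0$ and $H^2(C^\bullet\otimes Y)=0$. We must show that $N(M)$ is good. Good modules are closed under extensions and directed unions.

First let $\kappa$ be the residue field at a prime of $\cO_M$. Since $\cG_\kappa$ is connected and $\kappa$ has characteristic $0$, $H^0(A^\bullet_\kappa)=0$. By the K\"unneth formula, $H^1(A_\kappa^\bullet\otimes A_\kappa^\bullet)=0$. So $H^2(C^\bullet_\kappa)$ embeds in the space of primitive elements of $H^2_{dR}(\cG_\kappa)$. This space is zero, by Hopf's classical argument. Indeed, let $x\neq0$ be primitive and let $l$ be least with $x^l=0$. Then $0=\mu^*(x^l)$ has the non-zero component $l\,x\otimes x^{l-1}$, a contradiction. Thus $\kappa$ is good. In particular $M$ and $\bk_M$ are good.

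Let $0=\fp_0\subsetneq\dots\subsetneq\fp_r=\m_M$ be the primes of $\cO_M$, and let $\cO_i$ be the localization at $\fp_i$. For $i\geq1$ choose $t\in\fp_i\setminus\fp_{i-1}$, so that $\cO_{i-1}=\cO_i[1/t]$. The ring $B=\cO_i/t\cO_i$ is a local $\mathbb Q$-algebra whose maximal ideal consists of nilpotents. It therefore contains a copy of its residue field $\kappa$.

The group schemes $\cG_B$ and $\cG_\kappa\times_\kappa B$ are finitely presented, and isomorphic modulo the maximal ideal. So they are isomorphic modulo a finitely generated proper ideal $\mathfrak a$, which is nilpotent. For a $B/\mathfrak a$-module $Y$ we get $C^\bullet\otimes Y\cong C^\bullet_\kappa\otimes_\kappa Y$, and likewise for $A^\bullet$. Thus $Y$ is good. By extensions and unions, every $B$-module is good, and so is $\cO_{i-1}/\cO_i$.

These quotients filter $M/\cO_M$, and $M/\m_M$ is an extension of $M/\cO_M$ by $\bk_M$. Finally, $N(M)$ is a direct sum of copies of $M$, $M/\cO_M$ and $M/\m_M$.
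\end{proof}

\subsection{Making the derivative additive}

\begin{proposition}\label{P:additive}
For some $m$ there are an $M$-definable subgroup $\widetilde E\leq\GL_m(\cO)\times H$ projecting onto $H$, and an $\Aut(\KK/M)$-equivariant family of homomorphisms $\eta_D:\widetilde E\to N$, for $D\in\cD(M)$, such that:
\begin{enumerate}
\item if $(x,h)\in\widetilde E$ and $Dx=0$, then $\eta_D(x,h)=\omega_D(h)$;
\item if $L$ is a Gauss extension and $e\in\widetilde E(L)$, then $D\mapsto\eta_D(e)$ is given by a form in $\Omega^1(\cO_L,N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since the $I_j$ are proper ideals, every automorphism of $\fh$ is induced by a matrix in $\GL_n(\cO)$ stabilizing $Q$. So the $M$-definable group
\[E_0=\{(g,h)\in\GL_n(\cO)\times H: gQ=Q\text{ and }g\text{ induces }\Ad(h)\}\]
projects onto $H$. Take a generic of $H$ over $M$ lying in a Gauss extension, and lift it to $E_0$ over that extension. Let $r$ be the type of the lift. By Proposition \ref{P:generation}, $\langle r\rangle\leq E_0$ projects onto $H$. Let $G$ be its image in $\GL_n(\cO)$.

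By Theorem \ref{T:subgroups}, applied to the Zariski closure of $G$, we have $G=\cG(\cO)$ for an affine connected smooth group scheme $\cG=\Spec R$ over $\cO_M$. Here $R$ consists of the functions integral at the generic type. So it contains the matrix entries, and generics of $G$ have generic reduction. Put $E=E_0\cap(G\times H)$. This group is $M$-definable and projects onto both factors. The kernel of $E\to G$ is $1\times Z$.

Let $\fg=\Lie(\cG)\otimes\cO$. For generic $g\in G$, the map $D\mapsto\omega_D(g)$ is onto $\fg$. Let $\fz\subseteq\fh$ be the submodule fixed by $\Ad(H)$.

\begin{claim}
There is a linear map $\sigma:\fg\to\cO^n$, defined over $M$, such that
\[\theta_D(g,h):=\omega_D(h)-\big(\sigma\omega_D(g)\bmod Q\big)\]
lies in $\fz$ for all $(g,h)\in E$ and all $D$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $(g,h)\in E$ and $Dg=0$. Then $D$ vanishes on the model $M(g)^{alg}$, over which there is some $h_0$ with $(g,h_0)\in E$. We have $h=zh_0$ with $z\in Z$, and so $\omega_D(h)=\omega_D(z)\in\fz$. Hence for generic $g$, the rule $\omega_D(g)\mapsto\omega_D(h)+\fz$ defines a linear map $\sigma_g:\fg\to\fh/\fz$. It does not depend on $h$, again because $\omega_D(Z)\subseteq\fz$.

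Now let $(g',h')\in E$ and $D$ be arbitrary. Take $(g,h)\in E$ with $g$ generic over $Mg'h'$. By Lemma \ref{L:independence}, we may modify $D$, without changing $D(g',h')$, so that $\omega_D(g)=\omega_D(g')$. Then $D$ kills $g^{-1}g'$, so $\omega_D(h^{-1}h')\in\fz$. By \eqref{eq:quotient},
\[\omega_D(h')+\fz=\omega_D(h)+\fz=\sigma_g\omega_D(g').\]
Taking $g'$ generic shows that $\sigma_g=\sigma_{g'}$ for independent generics. So $\sigma_g$ does not depend on $g$, and is $M$-definable. It lifts to $\cO^n$ over $M$, since $\fg$ is free.
\end{proof}

Let $e=(g,h)$ and $e'=(g',h')$ be in $E$. Since $\Ad(h)$ fixes $\theta_D(e')$ and is induced by $g$,
\begin{equation}\label{eq:beta}
\theta_D(ee')-\theta_D(e)-\theta_D(e')=\big(g\circ\sigma-\sigma\circ\Ad(g)\big)\,\omega_D(g')\bmod Q.
\end{equation}
Let $\varpi_1,\dots,\varpi_d$ be a basis of right invariant $1$-forms on $\cG$. The right side of \eqref{eq:beta} is the value on $D$ of $\beta(g,g')$, for a normalized form $\beta\in\Omega^1(\cG^2,N)$ which is a combination of the forms $\mathrm{pr}_2^*\varpi_i$.

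Our aim is to apply Lemma \ref{L:deRham} to $\beta$. The next argument adapts Mumford's use of $2$-forms in the study of $0$-cycles \cite{Mu}.

\begin{claim}
If $L$ is a Gauss extension and $z\in Z(L)$, then $d\omega(z)=0$.
\end{claim}
\begin{proof}[Proof of Claim]
There is a number $l$ such that every point of $H$ over any model $L'$ is definable from $l$ field elements of $L'$. Write $L=M(u)^{alg}$, and suppose that the coefficient of $du_1\wedge du_2$ in $d\omega(z)$ is not zero.

Take independent conjugates $(u^{(i)},z_i)$ of $(u,z)$ over $M$, for $0\leq i\leq l$. Let $L'$ be the Gauss extension generated by all the $u^{(i)}$, with corresponding derivations $\partial^{(i)}_j$. As $\Ad$ is trivial on $Z$, the element $z'=z_0\cdots z_l$ satisfies $d\omega(z')=\sum_id\omega(z_i)$. It is defined over a Gauss extension $L''\subseteq L'$ of transcendence degree at most $l$.

Some non-trivial combination $D=\sum_ib_i\partial_1^{(i)}$ therefore vanishes on $L''$. Scale it so that all $b_i\in\cO$ and some $b_{i_0}=1$. Evaluate $d\omega(z')$ on $(D,\partial_2^{(i_0)})$. The value is zero, since the form comes from $L''$. But it is also the coefficient of $du_1^{(i_0)}\wedge du_2^{(i_0)}$ in $d\omega(z_{i_0})$, a contradiction.
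\end{proof}

\begin{claim}
There is a closed form $c\in\Omega^2(\cG,N)$ with $\delta c=d\beta$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $L$ be a Gauss extension and $g\in G(L)$. Choose $e\in E(L)$ above $g$, and let $\theta(e)\in\Omega^1(\cO_L,N)$ be the form with values $\theta_D(e)$. Another choice of $e$ changes $\theta(e)$ by $\omega(z)$ for some $z\in Z(L)$. By Claim 2, $c_g=d\theta(e)$ depends only on $g$. By \eqref{eq:beta},
\begin{equation}\label{eq:c}
c_{gg'}=c_g+c_{g'}+(d\beta)(g,g')\qquad\text{for }g,g'\in G(L).
\end{equation}

For generic $g$, take $L=M(g)^{alg}$ and write $c_g=\sum_{i<j}c_{ij}(g)\,\varpi_i(g)\wedge\varpi_j(g)$. By equivariance, $c_{ij}(g)\in N(Mg)$. Let $g'$ be an independent generic. Choose derivations $D_i$ killing $g'$ and dual to the $\varpi_i(g)$. They are also dual to the $\varpi_i(gg')$, by right invariance. Both $c_{g'}$ and $(d\beta)(g,g')$ vanish on $(D_i,D_j)$. So \eqref{eq:c} gives $c_{ij}(gg')=c_{ij}(g)$.

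Since $g$ and $gg'$ are independent, this common value $c_{ij}$ lies in $N(M)$. Put $c=\sum_{i<j} c_{ij}\varpi_i\wedge\varpi_j$. The identities $dc=0$ and $\delta c=d\beta$ hold at generic points, and therefore hold.
\end{proof}

By Lemma \ref{L:deRham}(2), $\beta=\delta\alpha+df$ with $f$ normalized. Put $\theta'_D(g,h)=\theta_D(g,h)-\alpha(g)(D)$. Then \eqref{eq:beta} becomes
\begin{equation}\label{eq:f}
\theta'_D(ee')-\theta'_D(e)-\theta'_D(e')=D\big(f(g,g')\big).
\end{equation}
It follows that the two sides of
\begin{equation}\label{eq:cocycle}
f(x,g)+f(xg,g')=f(g,g')+f(x,gg')
\end{equation}
have the same differential on $\cG^3$. Both vanish at the identity, so \eqref{eq:cocycle} holds by Lemma \ref{L:deRham}(1).

It remains to split the cocycle $f$ on a linear cover of $G$. We do this with a finite rank version of the Kaloujnine--Krasner embedding into a wreath product. Write $f(x,g)=\sum_ia_i(x)b_i(g)\bmod Q$, with $a_i\in(R\otimes M)^n$ and $b_i\in R$. Let $G$ act on functions by $(g\cdot w)(x)=w(xg)$. The $a_i$ lie in a finite dimensional $G$-stable subspace of $(R\otimes\KK)^n$ defined over $M$.

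Let $W$ be the $\cO$-span of the $g\cdot a_i$ for $g$ generic. By Lemma \ref{L:span}, it is spanned by the translates along any sufficiently long finite Morley sequence. Taking such a sequence over a given element of $G$ shows that $W$ is $G$-stable; in particular it contains the $a_i$. It is $M$-definable and free of finite rank. So $W\rtimes G$ embeds in some $\GL_m(\cO)$ over $M$, through its affine action on $W$ and the inclusion $G\leq\GL_n(\cO)$. Put
\[\widetilde G=\{(w,g)\in W\rtimes G:\ w(x)\equiv w(1)+f(x,g)\bmod Q\text{ for all }x\in G\}.\]
By \eqref{eq:cocycle} this is a subgroup, and $\zeta(w,g)=w(1)\bmod Q$ satisfies
\[\zeta\big((w,g)(w',g')\big)=\zeta(w,g)+\zeta(w',g')+f(g,g').\]
It projects onto $G$, as it contains $(\sum_ib_i(g)a_i,\,g)$.

Let $\widetilde E=\widetilde G\times_GE\leq\GL_m(\cO)\times H$, and define
\[\eta_D(w,g,h)=\theta'_D(g,h)-D\big(\zeta(w,g)\big).\]
This is a homomorphism by \eqref{eq:f}. Equivariance, (1) and (2) can be read off the formula.
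\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{T:main}
Let $K$ be a model of residue characteristic $0$ and let $H$ be a $K$-definable group, possibly imaginary. Then $H$ is connected generically stable if and only if there are a connected smooth group scheme $\cG$ over $\cO_K$ and a $K$-definable surjective homomorphism $\cG(\cO)\to H$.
\end{theorem}
\begin{proof}
Given such a homomorphism, the image of the generic type of $\cG(\cO)$ is generically stable and translation invariant. For the converse, choose $M\subseteq K$ as above. It suffices to find $\cG$ over $\cO_M$. Let $\widetilde E$ and $\eta_D$ be as in Proposition \ref{P:additive}.

\emph{Step 1: a cover up to finite ambiguity.} Take $u_i$ and $h_i$ as in Lemma \ref{L:curves}. Put $L_i=M(u_i)^{alg}$, and lift $h_i$ to $e_i\in\widetilde E(L_i)$. There is $b_i\in L_i^n$ with $\eta_D(e_i)=b_iDu_i\bmod Q$ for all $D$. The coordinates of $b_i\,du_i$ are rational $1$-forms on the curve with function field $M(u_i,b_i)$. By Fact \ref{F:Jacobian}, there are a commutative algebraic group $J_i$ over $M$, a point $j_i\in J_i(L_i)$ and a linear map $\lambda_i:\Lie J_i\to\KK^n$ over $M$ such that $\lambda_i\omega_D(j_i)=b_iDu_i$ for all $D$.

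Let $J=\prod_iJ_i$ and $\lambda=\sum_i\lambda_i$, and view each $J_i$ inside $J$. The set
\[\Sigma=\{(j,e)\in J\times\widetilde E:\ \eta_D(e)=\lambda\omega_D(j)\bmod Q\text{ for all }D\in\cD(M)\}\]
is a subgroup, because both sides of each equation are homomorphisms. It is $\Aut(\KK/M)$-invariant and contains each $(j_i,e_i)$. Let $r$ be the type of their product, taken in order. It is Gaussian, and projects to the generic type of $H$. Apply Proposition \ref{P:generation} in $J\times\GL_m(\cO)\times H$. The group $S=\langle r\rangle$ is contained in $\Sigma$ and projects onto $H$.

Let $(j,x,h)$ be generic in $S$, and put $L=M(j,x)^{alg}$. For $D\in\cD(L)$,
\[\omega_D(h)=\eta_D(x,h)=\lambda\omega_D(j)=0.\]
By Remark \ref{R:Gauss}(1), $L$ is a Gauss extension of $M$ and $h$ is Gaussian over $L$. So $h\in\dcl(L)$, by Lemma \ref{L:independence}.

\emph{Step 2: removing the ambiguity.} By Remark \ref{R:Gauss}(2) and Hensel's lemma, $h\in\dcl(M,j,x,c_0)$ for a finite tuple $c_0$ from $\bk_L$. Let $c$ be a tuple from $\bk$ coding the finite set of conjugates of $c_0$ over $M,j,x,h$. Then $c\in\bk(M,j,x,h)$ and $h\in\dcl(M,j,x,c)$. By Fact \ref{F:residue}(1), there are a connected algebraic group $\overline S$ over $\bk_M$ and a relatively $M$-definable homomorphism $\rho:S\to\overline S(\bk)$ such that
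\[h\in\dcl\big(M,j,x,\rho(j,x,h)\big).\]

Lift $\bk_M$ to a subfield of $\cO_M$, and let $\cS$ be the base change of $\overline S$ to $\cO_M$. By smoothness, $\rho(j,x,h)$ lifts to a point $y\in\cS(\cO_L)$. Apply Proposition \ref{P:generation} to the type of $(y,j,x,h)$, in $\cS(\cO)\times J\times\GL_m(\cO)\times H$. We obtain a group
\[S'\leq\{(y',s)\in\cS(\cO)\times S:\ y'\text{ reduces to }\rho(s)\}\]
whose generic type is Gaussian and projects to that of $S$. So the $H$-coordinate of a generic of $S'$ is definable over $M$ and the other coordinates. If $(1,1,1,z)\in S'$, then translation by this element preserves the generic type and changes only the $H$-coordinate. Hence $z=1$.

Thus $S'$ is the graph of a surjective homomorphism $\pi:G'\to H$. Here $G'$ is a connected generically stable type-definable subgroup of the algebraic group $\cS_M\times J\times\GL_m$, with Gaussian generic type. By Theorem \ref{T:subgroups}, applied to its Zariski closure, $G'=\cG(\cO)$ for a connected smooth group scheme $\cG$ over $\cO_M$. Finally, $\pi$ has definable domain and a graph type-definable over $M$, so it is $M$-definable by compactness.
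\end{proof}

\begin{corollary}\label{C:large}
Let $(H_b)_b$ be a family of interpretable groups given by fixed formulas of the language of valued fields. There is $n_0$ with the following property. If $K\models\mathrm{ACVF}$ has residue characteristic greater than $n_0$, $b$ is a tuple from $K$, and $H_b$ is connected generically stable, then $H_b$ is a $K$-definable quotient of $\cG(\cO)$ for a connected smooth group scheme $\cG$ over $\cO_K$.
\end{corollary}
\begin{proof}
Otherwise take counterexamples $(K_i,b_i)$ with residue characteristics tending to infinity, and let $p_i$ be their generic types. A non-principal ultraproduct $(K,b)$ has residue characteristic $0$.

All completions of ACVF are NIP, so each formula $\varphi(x,y)$ has an alternation bound valid in all of them. Hence, for some odd $l$ not depending on $i$, the type $p_i$ decides the instances of $\varphi$ by majority vote among $l$ fixed points, for example a Morley sequence. Since $p_i$ is $K_i$-definable, such points can be found over $K_i$. So the ultraproduct of the $p_i|K_i$ is a definable type over $K$, and its definable global extension is finitely satisfiable in $K$. It is translation invariant by \L o\'s's theorem. Thus $H_b$ is connected generically stable.

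Theorem \ref{T:main} gives $\cG$ and $\pi:\cG(\cO)\to H_b$. The scheme $\cG$ descends to a connected smooth group scheme over a finitely generated subring of $\cO_K$. The inclusion of this subring is induced by ring homomorphisms to $\cO_{K_i}$, for almost all $i$. By \L o\'s's theorem, the resulting group schemes cover $H_{b_i}$ for almost all $i$, a contradiction.
\end{proof}

\begin{remark}
The method does not extend directly to a fixed residue characteristic $p>0$. For example, an algebraically closed field of characteristic $p$ has no non-zero derivation, so Lemma \ref{L:partials} fails there.
\end{remark}

\begin{question}
Does Theorem \ref{T:main} hold in every residue characteristic?
\end{question}

\begin{thebibliography}{HHM08}

\bibitem[GHM26]{GHM} J. Gismatullin, I. Halupczok and D. Macpherson, \emph{On simple groups definable in some valued fields}, arXiv:2601.08423.

\bibitem[Hal19]{Ha1} Y. Halevi, \emph{On stably pointed varieties and generically stable groups in ACVF}, Ann. Pure Appl. Logic 170 (2019); corrected version, arXiv:1611.05422.

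\bibitem[Hal23]{Ha2} Y. Halevi, \emph{Models of Abelian varieties over valued fields, using model theory}, arXiv:2303.15829.

\bibitem[HHP22]{HHP1} Y. Halevi, A. Hasson and Y. Peterzil, \emph{On groups interpretable in various valued fields}, arXiv:2206.05677.

\bibitem[HHP23]{HHP2} Y. Halevi, A. Hasson and Y. Peterzil, \emph{Semisimple groups interpretable in various valued fields}, arXiv:2309.02727.

\bibitem[HHM06]{HHM1} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006).

\bibitem[HHM08]{HHM2} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, 2008.

\bibitem[HHS21]{HHS} M. Hils, E. Hrushovski and P. Simon, \emph{Definable equivariant retractions in non-archimedean geometry}, arXiv:2101.02619.

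\bibitem[HL16]{HL} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Annals of Mathematics Studies 192, 2016.

\bibitem[HR19]{HR} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. 25 (2019), no.\ 47. Numbering follows the corrected version, arXiv:1709.08801.

\bibitem[KW26]{KW} S. Kaib and A. Werner, \emph{Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models}, arXiv:2610.01354.

\bibitem[Kap52]{Ka} I. Kaplansky, \emph{Modules over Dedekind rings and valuation rings}, Trans. Amer. Math. Soc. 72 (1952).

\bibitem[KK05]{KK} H. Knaf and F.-V. Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem[Kuh10]{Ku} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

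\bibitem[Mum69]{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[Nee02]{Ne} K.-H. Neeb, \emph{Central extensions of infinite-dimensional Lie groups}, Ann. Inst. Fourier 52 (2002).

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Rid15]{Ri} S. Rideau, \emph{Imaginaries and invariant types in existentially closed valued differential fields}, arXiv:1508.07935.

\bibitem[Sca00]{Sc} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic 65 (2000).

\bibitem[Ser88]{Se} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, 1988.

\bibitem[Sim15]{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, 2015.

\end{thebibliography}

\end{document}
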